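# The terminal chain of an accessible functor converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K$ be an accessible category with a terminal object and limits of chains. We prove that the terminal chain $1\leftarrow F1\leftarrow F^21\leftarrow\cdots$ of every accessible endofunctor of $\mathcal K$ converges, and hence yields a terminal coalgebra. This removes the preservation of monomorphisms from Worrell's convergence theorem. It also gives an existence theorem beyond locally presentable categories that needs no solvability condition.

For a functor given by countable data, fewer than $(2^{\aleph_1})^+$ steps suffice, and no smaller cardinal bound is provable. We construct such a functor on graphs that needs at least $\omega_2$ steps and for which convergence before $\omega_3$ is independent of ZFC. Convergence also holds in every presentable $\infty$-category.

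## 1. Introduction

A *chain* is a diagram indexed by the opposite of a nonzero ordinal. The *terminal chain* of an endofunctor $F$ is
$$V_0=1,\qquad V_{\alpha+1}=FV_\alpha,\qquad V_\gamma=\lim_{\alpha<\gamma}V_\alpha\quad(\gamma\text{ a limit}).$$
Its connecting maps $v_{\beta,\alpha}\colon V_\beta\to V_\alpha$ satisfy $v_{\beta+1,\alpha+1}=Fv_{\beta,\alpha}$. The chain *converges at* $\theta$ if $v_{\theta+1,\theta}$ is invertible. In that case it converges at all later ordinals, and $V_\theta$ is a terminal (final) coalgebra [1, 7].

The dual chain, for initial algebras, converges for an accessible functor because the functor preserves sufficiently long colimits. That argument says nothing about the terminal chain, which is built from limits. Three questions arise.

### Previous results

**Does a terminal coalgebra exist?** It does for accessible endofunctors of locally presentable categories, by the limit theorem of Makkai and Paré [16]. Karazeris, Matzaris and Velebil [13], building on Leinster [14], treated finitary endofunctors of finitely accessible categories. They assume either a strong solvability condition, or a weak one together with a compactness condition.

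**Does the chain find it?** Whenever a terminal coalgebra exists, the chain converges on sets (Adámek and Koubek [2]) and on many-sorted sets (Adámek and Trnková [6]). This fails for general endofunctors of graphs [6]. The best general theorem I know is Worrell's [18]: on a locally presentable category, the chain of an accessible functor converges *provided the functor preserves monomorphisms*.

**How long does it take?**

- Worrell [19] proved the bound $\omega+\omega$ for finitary set functors.
- Adámek, Milius and Moss [3] extended it to finitary functors preserving nonempty binary intersections, on locally finitely presentable categories with a descending chain condition. Graphs are one such category.
- Flynn-Connolly, Basold and Ford [11] obtained $\omega\cdot(n+2)$ for modules over a Noetherian ring of dimension $n$, under preservation hypotheses.
- Adámek and Sousa [5] showed that no single ordinal works for all finitary functors on all locally finitely presentable categories.

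### New results

Let $\kappa$ be an infinite cardinal. Say that $F\colon\mathcal K\to\mathcal K$ has *size at most $\kappa$* if the following hold for some regular $\lambda$:

- $\mathcal K$ is $\lambda$-accessible and $F$ preserves $\lambda$-filtered colimits;
- a set $\mathcal A$ of representatives of the $\lambda$-presentable objects has at most $\kappa$ elements, and so do $\mathcal K(a,b)$ and $\mathcal K(a,Fb)$ for all $a,b\in\mathcal A$.

Every accessible endofunctor has size at most $\kappa$ for some $\kappa$.

**Theorem A.** *Let $\mathcal K$ be an accessible category with a terminal object and limits of chains, and let $F$ be an accessible endofunctor of size at most $\kappa$. Then the terminal chain of $F$ converges at an ordinal below $(2^{\kappa^+})^+$. In particular, $F$ has a terminal coalgebra.*

Without a terminal object we obtain a necessary and sufficient condition for existence (Corollary 5). It applies to all the finitely accessible categories listed as examples in [13].

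Write $g<^*h$ for functions $g,h\colon\omega_1\to\omega_1$ if $g(\xi)<h(\xi)$ for all but countably many $\xi$. Let $\mathfrak b(\omega_1)$ be the least cardinality of a $<^*$-unbounded family. Then $\omega_2\le\mathfrak b(\omega_1)\le2^{\aleph_1}$ [10]. A *graph* is a set with a binary relation.

**Theorem B.** *There is an explicit finitary endofunctor of the category of graphs, taking finite graphs to countable graphs, whose least convergence ordinal $\theta$ satisfies*
$$\omega_2\le\mathfrak b(\omega_1)\le\theta<(2^{\aleph_1})^+ .$$

Under GCH this gives $\omega_2\le\theta<\omega_3$. Starting from GCH and any regular $\mu\ge\aleph_2$, Cummings and Shelah [10, Theorem 2] force $\mathfrak b(\omega_1)=2^{\aleph_1}=\mu$, preserving cardinals and CH. In that model $|\theta|=\mu$.

Thus the cardinal bound of Theorem A is optimal for $\kappa=\aleph_0$ in all these models. Moreover, if ZFC is consistent, it does not decide whether this one chain converges before $\omega_3$.

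**Theorem C.** *The terminal chain of every accessible endofunctor of a presentable $\infty$-category converges to the terminal coalgebra.*

Applied to $Y\times F(-)$, Theorems A and C show that cofree coalgebras in presentable categories and $\infty$-categories are always obtained by transfinite iteration.

The proof of Theorem A uses the complexes of [13, 14]. A pigeonhole argument along the ordinals takes the place of the compactness hypothesis of [13]. The proof of Theorem B encodes into a terminal chain a rank of ordinal functions of the kind introduced by Galvin and Hajnal [12].

## 2. Convergence

Fix $\mathcal K,F,\kappa$ as in Theorem A, and $\mathcal A$ as in the definition of size. For $x\colon a\to V_\beta$ and $\alpha\le\beta$, write $x|\alpha=v_{\beta,\alpha}x$. We use two standard facts [4, Chapter 2].

**(P1)** For each object $X$, the category $\mathcal A/X$ is filtered, and for $a\in\mathcal A$,
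$$\mathcal K(a,FX)=\operatorname*{colim}_{(b\to X)\in\mathcal A/X}\mathcal K(a,Fb).$$
In particular, every map $a\to FX$ has the form $F(y)m$ with $b\in\mathcal A$, $y\colon b\to X$ and $m\colon a\to Fb$.

**(P2)** The functors $\mathcal K(a,-)$, for $a\in\mathcal A$, jointly reflect isomorphisms.

A *complex* $\mathbf a=(a_n,m_n)_{n<\omega}$ consists of objects $a_n\in\mathcal A$ and maps $m_n\colon a_n\to Fa_{n+1}$. It *starts at* $a_0$. Like a coalgebra, it induces cones $\mathbf a_n^\alpha\colon a_n\to V_\alpha$ over the terminal chain, determined by
$$\mathbf a_n^{\alpha+1}=F(\mathbf a_{n+1}^\alpha)\,m_n .$$
Call $x\colon a\to V_\alpha$ *realized* if $x=\mathbf a_0^\alpha$ for some complex starting at $a$.

**Lemma 1.** *The family $(\mathbf a_n^\alpha)_n$ is the unique family of maps $x_n\colon a_n\to V_\alpha$ satisfying*
$$x_n=v_{\alpha+1,\alpha}\,F(x_{n+1})\,m_n\qquad(n<\omega).\tag{1}$$

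*Proof.* It satisfies (1) because $\mathbf a_n^\alpha=\mathbf a_n^{\alpha+1}|\alpha$. Any solution satisfies $x_n|(\beta+1)=F(x_{n+1}|\beta)m_n$ for $\beta<\alpha$. Induction on $\beta\le\alpha$, for all $n$ at once, gives $x_n|\beta=\mathbf a_n^\beta$. ∎

**Lemma 2.** *Let $\mathbf a=(a_n,m_n)$ and $\mathbf b=(b_n,k_n)$ start at the same object. If $\mathbf a_0^\alpha=\mathbf b_0^\alpha$ for all $\alpha<\kappa^+$, then the same holds for all ordinals $\alpha$.*

*Proof.* Call a cospan $a_n\xrightarrow{f}e\xleftarrow{g}b_n$ in $\mathcal A$ *good* if for every $\alpha<\kappa^+$ there is $u\colon e\to V_\alpha$ with $uf=\mathbf a_n^\alpha$ and $ug=\mathbf b_n^\alpha$. By hypothesis, the identity cospan is good for $n=0$.

We claim that for every good cospan there are a good cospan $a_{n+1}\xrightarrow{f'}e'\xleftarrow{g'}b_{n+1}$ and a map $p\colon e\to Fe'$ with
$$pf=F(f')m_n,\qquad pg=F(g')k_n.\tag{2}$$

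Fix $\alpha<\kappa^+$, and let $u\colon e\to FV_\alpha$ witness goodness at $\alpha+1$. By (P1) there are $u'\colon e'\to V_\alpha$ with $e'\in\mathcal A$, and maps $p,f',g'$, such that
$$F(u')p=u,\qquad u'f'=\mathbf a_{n+1}^\alpha,\qquad u'g'=\mathbf b_{n+1}^\alpha .$$
After composition with $F(u')$, both sides of the first equation in (2) become $\mathbf a_n^{\alpha+1}$, and both sides of the second become $\mathbf b_n^{\alpha+1}$. By (P1), we may therefore move further in $\mathcal A/V_\alpha$ and assume that (2) holds.

There are at most $\kappa$ quadruples $(e',p,f',g')$, so one of them occurs for unboundedly many $\alpha<\kappa^+$. Witnesses restrict to smaller ordinals, so its cospan is good. This proves the claim.

Iterating gives a complex $\mathbf e=(e_n,p_n)$ and maps $f_n,g_n$ satisfying (2), with $f_0=g_0=\mathrm{id}$. For any ordinal $\alpha$, the maps $\mathbf e_n^\alpha f_n$ solve (1). Hence $\mathbf a_0^\alpha=\mathbf e_0^\alpha$ by Lemma 1. Symmetrically, $\mathbf b_0^\alpha=\mathbf e_0^\alpha$. ∎

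Put $\rho=\kappa^+$ and $\mu=2^{\rho}$.

**Lemma 3.** *There is $\beta$ with $\rho\le\beta<\mu^+$ such that $x|\rho$ is realized for every $a\in\mathcal A$ and $x\colon a\to V_\beta$.*

*Proof.* We have $|\mathcal K(a,V_\alpha)|\le\mu$ for $a\in\mathcal A$ and $\alpha\le\rho$. This follows by induction, using (P1) at successors and $\mu^\rho=\mu$ at limits. For $\beta\ge\rho$ let
$$D_\beta=\{\,x|\rho\;:\;a\in\mathcal A,\ x\colon a\to V_\beta\,\}.$$
These sets decrease, and $|D_\rho|\le\mu$. So $D_\beta=D_{\beta+1}$ for some $\beta<\mu^+$.

Let $x_0\in D_\beta$. Since $x_0\in D_{\beta+1}$, (P1) gives $x_0=(F(y)m_0)|\rho$ for some $y\colon a_1\to V_\beta$ with $a_1\in\mathcal A$. Thus
$$x_0=v_{\rho+1,\rho}F(x_1)m_0,\qquad\text{where }x_1=y|\rho\in D_\beta .$$
Repeating this produces a complex and a solution of (1) beginning with $x_0$. By Lemma 1, $x_0$ is realized. ∎

Fix such a $\beta$.

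**Lemma 4.** *For every ordinal $\gamma$, every $a\in\mathcal A$ and every $x\colon a\to V_{\beta+\gamma}$, the map $x|(\rho+\gamma)$ is realized.*

*Proof.* We use induction on $\gamma$. The case $\gamma=0$ is Lemma 3.

At $\gamma+1$, write $x=F(y)m$ with $y\colon b\to V_{\beta+\gamma}$. Then $x|(\rho+\gamma+1)=F(y|(\rho+\gamma))m$. Prefixing $m$ to a complex realizing $y|(\rho+\gamma)$ gives the required complex.

Let $\gamma$ be a limit. For each $\delta<\gamma$, choose a complex $\mathbf a(\delta)$ realizing $x|(\rho+\delta)$. All these complexes have the value $x|\rho$ at stage $\rho$. By Lemma 2 they have the same value at every stage. So $\mathbf a(0)$ realizes every $x|(\rho+\delta)$, and hence realizes $x|(\rho+\gamma)$. ∎

**Proof of Theorem A.** Let $\theta=\beta\cdot\omega$. Then $\theta<\mu^+$ and $\rho+\theta=\beta+\theta=\theta$. Apply Lemma 4 with $\gamma=\theta$ and $\gamma=\theta+1$. It shows that, for $a\in\mathcal A$, all maps $a\to V_\theta$ and $a\to V_{\theta+1}$ are realized.

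The map $\mathcal K(a,v_{\theta+1,\theta})$ sends $\mathbf a_0^{\theta+1}$ to $\mathbf a_0^\theta$. It is therefore surjective, and it is injective by Lemma 2. By (P2), $v_{\theta+1,\theta}$ is invertible. ∎

An algebra $s\colon FA\to A$ is *corecursive* [9] if for every coalgebra $c\colon C\to FC$ there is exactly one $h\colon C\to A$ with $h=sF(h)c$.

**Corollary 5.** *Let $\mathcal K$ be accessible with limits of chains, and let $F$ be an accessible endofunctor.*

1. *For every algebra $s\colon FA\to A$, the transfinite chain $A\xleftarrow{s}FA\xleftarrow{Fs}F^2A\leftarrow\cdots$ converges.*
2. *$F$ has a terminal coalgebra if and only if it has a corecursive algebra. The chain of any corecursive algebra converges to the terminal coalgebra.*

*Proof.* The slice $\mathcal K/A$ is accessible and has a terminal object and limits of chains. The endofunctor $F_A(h)=sF(h)$ of the slice is accessible, and its terminal chain is the displayed chain. So Theorem A proves the first assertion.

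An $F_A$-coalgebra is an $F$-coalgebra $c$ together with a solution of $h=sF(h)c$. If $s$ is corecursive, the two categories of coalgebras are therefore isomorphic. Conversely, the inverse of a terminal coalgebra is a corecursive algebra. ∎

The examples in [13] that are not locally presentable are linear orders, posets with distinct top and bottom, fields, and sets with injections. Each has limits of chains, computed on underlying sets, so Corollary 5 applies.

Linear orders with monotone maps also have a terminal object. Hence *every* accessible endofunctor of linear orders has a terminal coalgebra. In [13] this is obtained for finitary functors preserving extremal monomorphisms.

Neither completeness hypothesis of Theorem A can be omitted. The identity functor has a terminal coalgebra only if the category has a terminal object. The poset of negative integers is finitely accessible and has a terminal object, but $n\mapsto n-1$ has no coalgebra.

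## 3. A finitary functor that needs at least $\omega_2$ steps

We first construct a functor $H$ on a category of two-sorted structures, and then transfer it to graphs.

Elements of the terminal chain of $H$ will code sets of "tokens". Once the chain has converged, only countable sets are coded. We will exhibit a code for an uncountable set at each stage $\theta$ with $\omega_1\le\theta<\mathfrak b(\omega_1)$.

### 3.1 The functor

Let $C$ be the set of nonempty finite sequences of rationals, and let $\min c$ be the least entry of $c\in C$. Define partial maps $\pi,l,r$ on $C$ by
$$\pi(ct)=c,\qquad l(ctu)=ct,\qquad r(ctu)=cu,$$
where $c\in C$ and $t,u<\min c$. For a partial map $f$, define $f'$ by
$$f'(ct)=f(c)t\qquad(c\in\operatorname{dom}f,\ t<\min c).$$
These maps are undefined in all other cases.

Put $\Phi=\{l,r,l',r',l'',r'',\dots\}$. Each $f\in\Phi$ deletes an entry, so $\min f(c)\ge\min c$. It follows that $f'$ takes values in $\operatorname{dom}\pi$, and that, as partial maps,
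$$\pi l=\pi r,\qquad \pi f'=f\pi.\tag{3}$$

Let $\mathcal S$ be the category of two-sorted structures $(S,X)$, with homomorphisms as morphisms, for the following countable signature:

- two operations $s\mapsto0s$ and $s\mapsto1s$ on $S$;
- a unary predicate $P_q$ on $S$ for each $q\in\mathbb Q$;
- for each $f\in\Phi$ and $c_1,\dots,c_k\in C$ with $k\ge0$, a relation on $X^2\times S^k$. We write it as $R_f(x,\bar x;a)$, where $a$ is the list $((s_1,c_1),\dots,(s_k,c_k))$.

This category is locally finitely presentable. Limits and filtered colimits are computed on underlying sets. A relation holds in a limit when it holds in every component, and in a filtered colimit when it holds at some stage.

A *token* over $S$ is a pair $(s,c)\in S\times C$ such that $P_q(s)$ holds for every entry $q$ of $c$. The maps $\pi$ and $f\in\Phi$ act partially on tokens through the second coordinate. They act on sets of tokens by direct image. In set-theoretic expressions, a list stands for its set of entries.

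Enumerate $\mathbb Q$ as $q_0,q_1,\dots$ without repetition. We define $H(S,X)=(S^+,X^+)$.

**First sort.** Put $S^+=\{0,1\}\times S$, with operations $i(j,s)=(i,js)$. Let $P_{q_0}(j,s)$ mean $j=1$, and let $P_{q_{n+1}}(j,s)$ mean $P_{q_n}(s)$. Write $\varepsilon\colon S^+\to S$ for the function $(j,s)\mapsto js$.

**Second sort.** Take all pairs $(z,x)$, where $z$ is a finite set of tokens over $S$ and $x\in X$. Let $X^+$ be their quotient by the equivalence relation generated as follows. We put $(z,x)\sim(\bar z,\bar x)$ whenever there are $w\in X$ and lists of tokens $b,\bar b$ with
$$R_l(w,x;b),\qquad R_r(w,\bar x;\bar b),\qquad z\cup\pi b=\bar z\cup\pi\bar b.\tag{4}$$
Write $[z,x]$ for the class of $(z,x)$.

**Relations.** The instances of $R_f$ in $H(S,X)$ are exactly those of the form
$$R_f\big([z,x],\,[\varepsilon a\cup fz,\ \bar x];\,a\big),\tag{5}$$
where $R_{f'}(x,\bar x;\varnothing)$ holds in $(S,X)$, and $a$ is a list in $S^+\times C$ whose image $\varepsilon a$ is a list of tokens over $S$.

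Informally, $[z,x]$ stands for $z\cup\pi x$, and $R_f(x,\bar x;a)$ says that $\bar x=a\cup fx$.

Homomorphisms commute with $\varepsilon$ and preserve all the conditions used, so $H$ is a functor. Every element, equality and relation instance in $H(S,X)$ is witnessed by finitely many elements, equalities and relation instances in $(S,X)$. Hence $H$ is finitary. It takes countable structures to countable structures.

Write $V_\alpha=(S_\alpha,X_\alpha)$ for the terminal chain of $H$. Then $S_n=\{0,1\}^n$, and the connecting maps delete the last digit. So $S_\omega=\{0,1\}^\omega$, where the operations prefix a digit and $P_{q_n}(s)$ means $s_n=1$. We identify this with $\mathcal P(\mathbb Q)$, so that $P_q(T)$ means $q\in T$.

On this structure $\varepsilon$ is an isomorphism, and it is the first component of $v_{\omega+1,\omega}$. Thus the first sort converges at $\omega$. For $\alpha\ge\omega$ we identify $S_\alpha$ with $\mathcal P(\mathbb Q)$ through $v_{\alpha,\omega}$. Under these identifications, $\varepsilon\colon S_{\alpha+1}\to S_\alpha$ is the identity.

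From now on, a token is a pair $(T,c)$ with $T\subseteq\mathbb Q$ and all entries of $c$ in $T$.

### 3.2 Decoding

Let $Y$ be the set of tokens $(T,c)$ with $T$ well-ordered. The *height* $\operatorname{ht}(T,c)$ of such a token is the order type of $\{t\in T:t<\min c\}$. Our partial maps do not change $T$. Where they are defined,
$$\operatorname{ht}(fy)\ge\operatorname{ht}(y)\quad(f\in\Phi),\qquad \operatorname{ht}(\pi y)>\operatorname{ht}(y).$$

For $\alpha\ge\omega$, put $Y_\alpha=\{y\in Y:\omega+\operatorname{ht}(y)<\alpha\}$. Then $Y_\alpha=\bigcup_{\omega\le\beta<\alpha}Y_{\beta+1}$. Also $Y_\omega=\varnothing$, and $Y_\alpha=Y$ for $\alpha\ge\omega_1$.

For sets of tokens, write $A=_\alpha B$ if $A\cap Y_\alpha=B\cap Y_\alpha$. The height inequalities give
$$A=_\alpha B\quad\Longrightarrow\quad fA=_\alpha fB\ \text{ and }\ \pi A=_{\alpha+1}\pi B.\tag{6}$$

**Lemma 6.** *There are maps $\sigma_\alpha\colon X_\alpha\to\mathcal P(Y_\alpha)$, for $\alpha\ge\omega$, such that:*

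- (a) *$\sigma_\alpha(x)=_\beta\sigma_\beta(v_{\alpha,\beta}x)$ for $\omega\le\beta\le\alpha$;*
- (b) *if $a$ is a list of tokens and $R_f(x,\bar x;a)$ holds in $V_\alpha$, then $\sigma_\alpha(\bar x)=_\alpha a\cup f\sigma_\alpha(x)$;*
- (c) *$\sigma_{\alpha+1}[z,x]=_{\alpha+1}z\cup\pi\sigma_\alpha(x)$.*

*Proof.* Put $\sigma_\omega(x)=\varnothing$. At a limit $\alpha>\omega$, put $\sigma_\alpha(x)=\bigcup_{\omega\le\beta<\alpha}\sigma_\beta(v_{\alpha,\beta}x)$. Then (a) is immediate, and (b) can be checked on each $Y_\beta$ using (6).

At a successor, define $\sigma_{\alpha+1}$ by (c). To see that this is well defined, suppose (4) holds. By (b), (6) and (3),
$$z\cup\pi\sigma_\alpha(x)=_{\alpha+1}z\cup\pi b\cup\pi l\sigma_\alpha(w)
=\bar z\cup\pi\bar b\cup\pi r\sigma_\alpha(w)=_{\alpha+1}\bar z\cup\pi\sigma_\alpha(\bar x).$$

For (b), consider an instance (5). We have $\sigma_\alpha(\bar x)=_\alpha f'\sigma_\alpha(x)$, so
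$$\sigma_{\alpha+1}[a\cup fz,\bar x]=_{\alpha+1}a\cup fz\cup\pi f'\sigma_\alpha(x)
=a\cup f\big(z\cup\pi\sigma_\alpha(x)\big)=_{\alpha+1}a\cup f\sigma_{\alpha+1}[z,x].$$

For (a), let $\omega\le\beta<\alpha$. Then $v_{\alpha+1,\beta+1}[z,x]=[z,v_{\alpha,\beta}x]$. By (c), (6) and the induction hypothesis,
$$\sigma_{\alpha+1}[z,x]=_{\beta+1}\sigma_{\beta+1}[z,v_{\alpha,\beta}x]=_{\beta+1}\sigma_\alpha(v_{\alpha+1,\alpha}[z,x]).$$
The sets $Y_{\beta+1}$ cover $Y_\alpha$, so (a) holds for the pair $\alpha+1,\alpha$. The remaining cases follow from the induction hypothesis. ∎

**Lemma 7.** *If the chain converges at $\theta\ge\omega_1$, then $\sigma_\theta(x)$ is countable for every $x\in X_\theta$.*

*Proof.* Put $x_0=x$, and recursively choose $z_n,x_{n+1}$ with $x_n=v_{\theta+1,\theta}[z_n,x_{n+1}]$. Since $Y_\theta=Y$, Lemma 6 gives
$$\sigma_\theta(x_n)\subseteq z_n\cup\pi\sigma_\theta(x_{n+1}).$$
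Suppose $y_0\in\sigma_\theta(x_0)$ lies in none of the finite sets $\pi^nz_n$. Then we can recursively choose $y_n\in\sigma_\theta(x_n)$ with $\pi y_{n+1}=y_n$. Their heights strictly decrease, which is impossible. So $\sigma_\theta(x)\subseteq\bigcup_n\pi^nz_n$. ∎

### 3.3 Coding an uncountable set

Fix $\theta$ with $\omega_1\le\theta<\mathfrak b(\omega_1)$. By the definition of $\mathfrak b(\omega_1)$, we can recursively choose a $<^*$-increasing sequence $(g_\delta)_{\delta\le\theta}$ of functions $\omega_1\to\omega_1$.

Choose pairwise distinct sets $T_\xi\subseteq\mathbb Q$, for $\xi<\omega_1$, with $T_\xi$ of order type $\omega+g_\theta(\xi)+1$. This is possible because each of these ordinals embeds in $\mathbb Q$, and thinning the initial $\omega$-segment gives continuum many copies of it.

Call a set $A$ of tokens *thin* if it consists of tokens $(T_\xi,c)$, with finitely many for each $\xi$. Let $h_A(\xi)$ be the least height of a token of $A$ with first coordinate $T_\xi$, or $\infty$ if there is none.

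For $\delta\le\theta$, let $\mathcal G_\delta$ consist of the thin sets $A$ such that:

- (i) $h_A(\xi)\ge\omega+g_\delta(\xi)$ for all but countably many $\xi$;
- (ii) for each $n<\omega$, we have $h_A(\xi)>n$ for all but finitely many $\xi$.

The families $\mathcal G_\delta$ decrease with $\delta$. Each is closed under every $f\in\Phi$, because $h_{fA}\ge h_A$.

A *$\delta$-resolution* of $A$ is a pair $(z,B)$, where $z$ is a finite set of tokens, $B\in\mathcal G_\delta$, $B\subseteq\operatorname{dom}\pi$ and $A=z\cup\pi B$.

**Lemma 8.** *For $\delta<\theta$, every $A\in\mathcal G_{\delta+1}$ has a $\delta$-resolution.*

*Proof.* Choose a countably infinite set $E=\{\xi_0,\xi_1,\dots\}$ outside which $h_A(\xi)>\omega+g_\delta(\xi)$. For $\xi\notin E$, put $k(\xi)=\omega+g_\delta(\xi)$. If $h_A(\xi_n)>0$, let $k(\xi_n)$ be the largest natural number that is at most $n$ and less than $h_A(\xi_n)$.

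Let $z$ consist of the tokens $(T_\xi,c)\in A$ with $h_A(\xi)=0$. It is finite by (ii) and thinness.

For any other $(T_\xi,c)\in A$ we have $k(\xi)<h_A(\xi)\le\operatorname{ht}(T_\xi,c)$. So $T_\xi$ has an element $t_\xi$ whose predecessors have order type $k(\xi)$, and $t_\xi<\min c$. Put
$$B=\{(T_\xi,ct_\xi):(T_\xi,c)\in A\setminus z\}.$$
Then $B$ is thin, $B\subseteq\operatorname{dom}\pi$ and $A=z\cup\pi B$.

Each $h_B(\xi)$ is $k(\xi)$ or $\infty$, so $B$ satisfies (i). For $m<\omega$, the inequality $k(\xi_n)\le m$ forces $n\le m$ or $h_A(\xi_n)\le m+1$. This happens for only finitely many $n$, so $B$ satisfies (ii). ∎

Make $G_\delta=(\mathcal P(\mathbb Q),\mathcal G_\delta)$ an object of $\mathcal S$ as follows. Its first sort is $S_\omega$. The relation $R_f(A,\bar A;a)$ holds when $a$ is a list of tokens and $\bar A=a\cup fA$.

**Lemma 9.** *For $\delta<\theta$ there is a homomorphism $e_\delta\colon G_{\delta+1}\to HG_\delta$ that is $\varepsilon^{-1}$ on the first sort and sends $A$ to $[z,B]$, for any $\delta$-resolution $(z,B)$ of $A$. These homomorphisms commute with the inclusions $G_\delta\to G_\beta$, for $\beta\le\delta$.*

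*Proof.* Let $(z,B)$ and $(\bar z,\bar B)$ be $\delta$-resolutions of $A$. Put
$$W=\{(T,ctu):(T,ct)\in B,\ (T,cu)\in\bar B\}.$$
This set is thin and $h_W\ge\min(h_B,h_{\bar B})$, so $W\in\mathcal G_\delta$. Put also
$$b=\{y\in B:\pi y\in z\cup\bar z\},\qquad \bar b=\{y\in\bar B:\pi y\in z\cup\bar z\}.$$
Both sets are finite by thinness.

Clearly $lW\subseteq B$. If $y\in B\setminus b$, then $\pi y\in A\setminus\bar z\subseteq\pi\bar B$, so $y\in lW$. Hence $B=b\cup lW$, and symmetrically $\bar B=\bar b\cup rW$.

Since $\bar z\setminus z\subseteq\pi B$, we have $z\cup\pi b=z\cup\bar z$. Symmetrically, $\bar z\cup\pi\bar b=z\cup\bar z$. So (4) holds, and $[z,B]=[\bar z,\bar B]$. Thus $e_\delta$ is well defined.

Suppose $R_f(A,\bar A;a)$ holds in $G_{\delta+1}$, and let $(z,B)$ be a $\delta$-resolution of $A$. By (3), $(a\cup fz,\,f'B)$ is a $\delta$-resolution of $\bar A$. The relation $R_{f'}(B,f'B;\varnothing)$ holds in $G_\delta$, so (5) gives $R_f(e_\delta A,e_\delta\bar A;\varepsilon^{-1}a)$. Thus $e_\delta$ is a homomorphism.

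The last assertion holds because a $\delta$-resolution is also a $\beta$-resolution for $\beta\le\delta$. ∎

**Proposition 10.** *The terminal chain of $H$ converges at no ordinal below $\mathfrak b(\omega_1)$.*

*Proof.* It suffices to exclude convergence at the ordinal $\theta$ fixed above.

Define homomorphisms $s_\delta\colon G_\delta\to V_\delta$ for $\delta\le\theta$. The map $s_0$ is unique, $s_{\delta+1}=H(s_\delta)e_\delta$, and at limits we use the universal property. The usual induction, using the last assertion of Lemma 9, shows that $v_{\delta,\beta}s_\delta$ is the restriction of $s_\beta$. This justifies the limit steps.

On the first sort, $s_n$ takes the first $n$ digits. So $s_\delta$ is the identity of $\mathcal P(\mathbb Q)$ on that sort for $\delta\ge\omega$.

We claim that
$$\sigma_\delta(s_\delta A)=_\delta A\qquad(\omega\le\delta\le\theta,\ A\in\mathcal G_\delta).$$
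This is trivial at $\omega$, and follows at larger limits from Lemma 6(a). At $\delta+1$, take a $\delta$-resolution $(z,B)$ of $A$. By Lemma 6(c) and (6),
$$\sigma_{\delta+1}(s_{\delta+1}A)=\sigma_{\delta+1}[z,s_\delta B]=_{\delta+1}z\cup\pi B=A.$$

Now let $A$ consist of the tokens $(T_\xi,\langle\max T_\xi\rangle)$ for $\xi<\omega_1$. Then $h_A(\xi)=\omega+g_\theta(\xi)$, so $A\in\mathcal G_\theta$. Since $Y_\theta=Y$, the claim gives $\sigma_\theta(s_\theta A)=A$, which is uncountable. By Lemma 7, the chain does not converge at $\theta$. ∎

### 3.4 Transfer to graphs

Let $\mathcal A$ be a skeleton of the finitely presentable objects of $\mathcal S$. It is a countable category. Assign distinct primes $p_f\ge5$ to its morphisms $f$.

For $Z\in\mathcal S$, define a graph $UZ$ as follows.

- There is a *main vertex* for each morphism $x\colon a\to Z$ with $a\in\mathcal A$.
- For each main vertex $x$ there are a new directed $2$-cycle and a new directed $3$-cycle, each with one edge to $x$.
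- For each $f\colon a\to b$ in $\mathcal A$ and each $x\colon b\to Z$, there is a new directed cycle $u_0\to u_1\to\cdots\to u_0$ of length $p_f$, with edges $u_0\to x$ and $u_1\to xf$.

The vertex and edge sets of $UZ$ are coproducts of sets $\mathcal S(a,Z)$, naturally in $Z$. So the functor $U$ preserves filtered colimits and limits of chains. Main vertices have no outgoing edges, so every closed walk in $UZ$ stays in one of the listed cycles. In particular, $UZ$ has no loops.

In an arbitrary graph $G$, call a vertex *marked* if it receives an edge from a vertex on a closed walk of length $2$, and also one from a vertex on a closed walk of length $3$. For marked $x,y$, write $E_f(x,y)$ if there is a closed walk $u_0\to u_1\to\cdots\to u_0$ of length $p_f$ with edges $u_0\to x$ and $u_1\to y$.

Define $L_0G\in\mathcal S$ by the following presentation. There is a generating morphism $\iota_{a,x}\colon a\to L_0G$ for each pair $(a,x)$ with $E_{\mathrm{id}_a}(x,x)$. We impose $\iota_{b,x}f=\iota_{a,y}$ whenever $f\colon a\to b$, $E_f(x,y)$ holds, and both sides are defined. The sets of generators and relations are finitary functors of $G$, so $L_0$ is finitary.

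In $UZ$ the marked vertices are exactly the main vertices, and $E_f(x,y)$ holds exactly when $y=xf$. Thus $L_0UZ$ is the canonical colimit over $\mathcal A/Z$, and $L_0U\cong\mathrm{Id}$.

Put $LG=1$ if $G$ has a loop, and $LG=L_0G$ otherwise. Homomorphisms preserve loops, and a filtered colimit has a loop only if some stage has one. So $L$ is a finitary functor, with $LU\cong\mathrm{Id}$ and $L1=1$.

**Proof of Theorem B.** Let $F=UHL$. It is finitary, and it takes finite graphs to countable graphs because each factor preserves countability. So $F$ has size at most $\aleph_0$, and Theorem A gives the upper bound.

We have $L1=1$ and $LU\cong\mathrm{Id}$, and $U$ preserves limits of chains. By induction, the terminal chain of $F$ is, from stage $1$ on, isomorphic to the image under $U$ of the terminal chain of $H$. Since $LU\cong\mathrm{Id}$, the functor $U$ reflects isomorphisms. Proposition 10 now gives the lower bound. ∎

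## 4. Presentable $\infty$-categories

Let $F$ be an accessible endofunctor of a presentable $\infty$-category $\mathcal C$. We use the following consequences of [17, Proposition II.1.5]:

- algebras $FA\to A$ have all small limits, computed in $\mathcal C$;
- coalgebras form a presentable $\infty$-category;
- mapping spaces of coalgebras are the evident equalizers.

In particular there is a terminal coalgebra $T$. Its structure map is invertible by Lambek's argument, so we also regard $T$ as an algebra.

The *chain of an algebra* is formed in the $\infty$-category of algebras. At successors, pass from $(A,s)$ to $(FA,Fs)$, with connecting map $s$. At limits, take the limit. The terminal chain $(V_\alpha)$ is the chain of the terminal algebra. For ordinary categories this agrees with the earlier definition.

For a coalgebra $(C,c)$ and an algebra $(A,s)$, let $\operatorname{Sol}(C,A)$ be the equalizer of the identity and the map $x\mapsto sF(x)c$ on the space $\operatorname{Map}(C,A)$. Call $A$ *corecursive* if all these spaces are contractible. The algebra $T$ is corecursive by terminality.

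Limits of corecursive algebras are corecursive, because $\operatorname{Sol}(C,-)$ preserves limits. Also $\operatorname{Sol}(C,FA)\simeq\operatorname{Sol}(C,A)$. Indeed, both are equivalent to the space of pairs $x\colon C\to A$, $y\colon C\to FA$ equipped with paths $y\simeq F(x)c$ and $x\simeq sy$. Hence every term in the chain of a corecursive algebra is corecursive.

Let $F$ act pointwise on the arrow category $\mathcal C^{\Delta^1}$. Choose a regular $\lambda$ such that $\mathcal C$ is $\lambda$-compactly generated and $F$ preserves $\lambda$-filtered colimits. Call an arrow *small* if its source and target are $\lambda$-compact. Small arrows are $\lambda$-compact, and every arrow is a $\lambda$-filtered colimit of small ones [15, §§5.3.4–5.3.5].

Maps from an arrow $C_0\to C_1$ to $(T\to1)$ are just maps $C_0\to T$. Maps to $\mathrm{id}_T$ are just maps $C_1\to T$. So $(T\to 1)$ and $\mathrm{id}_T$ are both corecursive algebras in $\mathcal C^{\Delta^1}$.

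Let $(W_\alpha,s_\alpha)$ be the chain of $(T\to1)$. The chain of $T$ is constant, so $W_\alpha\simeq(T\to V_\alpha)$. Each $W_\alpha$ is corecursive and receives an algebra map from $\mathrm{id}_T$.

**Lemma 11.** *For each $\alpha$ there is $\beta>\alpha$ such that, for every small arrow $j$, every composite $j\to W_\beta\to W_\alpha$ factors up to homotopy through $\mathrm{id}_T$.*

*Proof.* Let $D_\beta\subseteq\coprod_j\pi_0\operatorname{Map}(j,W_\alpha)$ be the set of these composites, where $j$ ranges over representatives of the small arrows. The sets decrease, so $D_\beta=D_{\beta+1}$ for some $\beta>\alpha$.

The connecting map $w\colon W_\beta\to W_\alpha$ is an algebra map, so $ws_\beta\simeq s_\alpha F(w)$. As in Lemma 3, any $x_0\in D_\beta$ therefore gives small arrows $j_n$ and maps $m_n\colon j_n\to Fj_{n+1}$ and $x_n\colon j_n\to W_\alpha$, with homotopies
$$x_n\simeq s_\alpha F(x_{n+1})m_n .$$

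The maps $m_n$ make $J=\coprod_nj_n$ a coalgebra. The maps $x_n$ and these homotopies define a point of $\operatorname{Sol}(J,W_\alpha)$. This space is contractible and receives a map from the nonempty space $\operatorname{Sol}(J,\mathrm{id}_T)$. So $J\to W_\alpha$ factors through $\mathrm{id}_T$, and hence so does $x_0$. ∎

**Proof of Theorem C.** Choose $\alpha_0<\alpha_1<\cdots$ so that each consecutive pair is as in Lemma 11, and let $\theta=\sup_n\alpha_n$.

Fix a $\lambda$-compact object $b$ and a point of $\operatorname{Map}(b,V_\theta)$. Let $Z$ be the fibre of $\operatorname{Map}(b,T)\to\operatorname{Map}(b,V_\theta)$ over it. Then $Z=\lim_nZ_n$, where $Z_n$ is the corresponding fibre at stage $\alpha_n$.

Let $k\ge-1$, with $S^{-1}=\varnothing$. A map $S^k\to Z_{n+1}$ determines a map from the small arrow $(S^k\otimes b\to b)$ to $W_{\alpha_{n+1}}$. By Lemma 11, the composite $S^k\to Z_{n+1}\to Z_n$ factors through a fibre of the identity of $\operatorname{Map}(b,T)$. Such a fibre is contractible.

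It follows that every $Z_n$ is nonempty. Moreover, each map $Z_{n+1}\to Z_n$ is constant on $\pi_0$ and trivial on all homotopy groups. So $Z$ is nonempty, and the Milnor exact sequences [8, IX.3.1] show that it is contractible.

Thus $T\to V_\theta$ is an equivalence. It is an algebra map, so $FV_\theta\to V_\theta$ is an equivalence as well. ∎
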